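\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\re}{\mathop{\rm Re}}
\begin{document}

\title{Interactions between Membrane Inclusions at Arbitrary Contact Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat membrane proteins as rigid inclusions that fix the contact angle of a
tensionless fluid membrane, and we obtain their long-range elastic interaction
from the full Helfrich-Canham energy, with no expansion in slopes or angles.
For any number of inclusions with circular rims and contact angles
$0<|\alpha_i|<\pi$, we find the $1/R^{4}$ interaction in closed form. It
consists of two- and three-body terms only. We prove the result by matching
upper and lower bounds, and the lower bound covers all membrane shapes,
including those with overhangs. For identical inclusions of given rim radius,
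the repulsion is greatest near $\alpha=57^{\circ}$, and at $\alpha=90^{\circ}$
it is $13.5$ times weaker than the small-slope theory predicts. For a pair we
also determine the first correction, which contains logarithms of $R$ that are
absent from the small-slope theory. Finally, a perturbative calculation gives
the amplitude of the anisotropic $1/R^{2}$ interaction between slightly
non-circular inclusions at arbitrary mean contact angle.
\end{abstract}
\maketitle

\section{Introduction}

The shapes of biological membranes are set in large part by the objects bound
to them. Wedge-shaped channels, dome-shaped protein complexes, and viral
capsids all force the bilayer to leave their rims at an angle. Adhering
colloids do the same in model membranes. Each object feels the deformation made
by the others, and a long-range force results that is insensitive to chemical
detail.

This force has an entropic part and an elastic part. For a typical bilayer the
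elastic part is the larger once the contact angle exceeds about $6^{\circ}$
\cite{Bitbol}. It is usually calculated by expanding the bending energy to
second order about a plane. However, the objects that bend membranes most
effectively impose angles of order one, where this expansion cannot be used.
In this paper we calculate the long-range elastic interaction without it.

In Sec.~II we review earlier work and state our results. In Sec.~III we
describe the membrane by a spinor field and close each of its holes with a
piece of catenoid. In Sec.~IV we show that this construction imposes a sum rule
on the mean curvature, which bounds the energy from below. In Sec.~V we
construct membranes that attain the bound. Non-circular inclusions are treated
in Sec.~VI, and Sec.~VII contains a discussion.

\section{Review and Summary}

\subsection{Review of earlier work}

Goulian, Bruinsma, and Pincus \cite{GBP} and Park and Lubensky \cite{PL} showed
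that two rigid inclusions of radius $a$, with small contact angles $\alpha_1$
and $\alpha_2$, have the interaction free energy
\begin{equation}
{\cal F}=-6k_BT\,\frac{a^4}{R^4}
+4\pi\kappa(\alpha_1^2+\alpha_2^2)\frac{a^4}{R^4}
\label{old}
\end{equation}
at a large separation $R$, where $\kappa$ is the bending rigidity.
Reference~\cite{PL} also found a $\cos2(\theta_1+\theta_2)/R^2$ interaction
between non-circular inclusions, with a phenomenological amplitude. In a
separate height-displacement model it found three- and four-body terms of order
$1/R^4$. The small-slope theory was later extended to membranes under tension
\cite{WKH}, to many inclusions \cite{KNO,DF,YD}, and to high orders in $a/R$
\cite{YD,FG}. The elastic energy in all of these extensions is quadratic in the
contact angles.

Much less is known at finite angles. A single inclusion is surrounded by a
catenoid, and axisymmetric corrections to this shape have been studied in
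detail \cite{Deserno,BN,Napoli}. The force between two inclusions can be
written exactly as a contour integral of the stress \cite{MDG}, but one needs
the shape to evaluate it. Reynwar and Deserno \cite{RD} found the shape
numerically and showed that strongly curved particles can attract at short
distances. Further numerical results appear in Refs.~\cite{BW,FC}. To our
knowledge, the long-distance law at finite angles has not been derived.

\subsection{Summary of results}

By a membrane we mean a smooth oriented immersed surface with the topology of a
plane with $N$ holes. Far away it is a graph over the horizontal plane, with
slope tending to zero. Its $i$th boundary is a circle of radius $a_i$, center
${\bf p}_i$, and axis ${\bf m}_i$. Along this rim the normal ${\bf n}$ and the
tangent ${\bf l}$ pointing into the membrane are
\begin{equation}
{\bf n}=\cos\alpha_i\,{\bf m}_i-\sin\alpha_i\,\hat{\bf r},\qquad
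{\bf l}=\cos\alpha_i\,\hat{\bf r}+\sin\alpha_i\,{\bf m}_i,
\label{rim}
\end{equation}
where $\hat{\bf r}$ is the outward radial unit vector of the circle and
$0<|\alpha_i|<\pi$. The axes are free to tilt. The energy is
\cite{Canham,Helfrich}
\begin{equation}
{\cal H}=\frac{\kappa}{2}\int H^2\,dA ,
\end{equation}
where $H$ is the sum of the principal curvatures. We drop the Gaussian
curvature term, which the Gauss-Bonnet theorem reduces to a constant.

We define $t_i=\tan(\alpha_i/2)$, $\rho_i=a_i\cos^2(\alpha_i/2)$, and
\begin{equation}
c_i=a_i\sin\alpha_i,\qquad
\ell_i^2=\frac{a_i^2\cos^4(\alpha_i/2)}{1+t_i^2/3+t_i^4/27}.
\label{cl}
\end{equation}
The length $c_i$ is the strength of the deformation that an inclusion creates,
and $\ell_i^2$ measures its resistance to an ambient saddle curvature. Let
$R_{ij}=|{\bf p}_i-{\bf p}_j|$, and let $\theta_{jik}$ be the angle that
${\bf p}_j$ and ${\bf p}_k$ subtend at ${\bf p}_i$. The interaction energy is
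\begin{equation}
W=4\pi\kappa\sum_i\ell_i^2\sum_{j,k\ne i}
\frac{c_jc_k\cos2\theta_{jik}}{R_{ij}^2R_{ik}^2},
\label{W}
\end{equation}
where the terms with $j=k$ are included.

To make this precise, fix $N$, the radii, the angles, and a number
$\Gamma\ge1$. We measure lengths in units of $a_1$ and take $R$ large.
Constants $C$ and error terms depend only on the fixed data, never on the shape
of the membrane. We prove three statements.

(i) Every membrane with $R\le R_{ij}\le\Gamma R$ for all $i\ne j$ has
${\cal H}\ge W-C\kappa R^{-6}\ln^2R$.

(ii) Given $N$ points in the horizontal plane with separations between $R$ and
$\Gamma R$, there is a membrane whose centers project onto these points, differ
in height by $O(\ln R)$, and for which ${\cal H}\le W+C\kappa R^{-6}\ln^2R$.

(iii) For $N=2$, the infimum of ${\cal H}$ over all membranes with $R_{12}=R$
is
\begin{equation}
{\cal F}=\frac{4\pi\kappa(\ell_1^2c_2^2+\ell_2^2c_1^2)}{R^4}
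\left[1+\frac{2h^2+8c_1c_2\ln R}{R^2}\right]+O(\kappa R^{-6}),
\label{pair}
\end{equation}
where $h=c_1\ln(R/\rho_1)-c_2\ln(R/\rho_2)$.

At small angles, $c_i\simeq a_i\alpha_i$ and $\ell_i\simeq a_i$. Equation
(\ref{pair}) then reduces to the elastic term of Eq.~(\ref{old}), and
Eq.~(\ref{W}) to the leading many-body energy of Refs.~\cite{KNO,YD}.

For slightly non-circular inclusions we obtain the amplitude of the $1/R^2$
interaction, Eqs.~(\ref{q}) and (\ref{aniso}). That calculation uses ordinary
matched asymptotics, and we prove no error bound for it. Statements (i)--(iii)
do not depend on it.

\section{Spinor Model}

\subsection{Weierstrass representation}

We use the generalized Weierstrass representation \cite{Konop,Taimanov}, which
was applied to membrane stresses in Ref.~\cite{GV}. In a conformal coordinate
$z$, any oriented immersed surface ${\bf X}$ is generated locally by a nowhere
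vanishing complex pair $\psi=(u,v)$, unique up to sign, through
\begin{equation}
d(X_1+iX_2)=u^2dz-\bar v^2d\bar z,\qquad dX_3=2\re(uv\,dz).
\label{weier}
\end{equation}
We write horizontal vectors as complex numbers. The line element is
$|\psi|^2|dz|$, the normal is ${\bf n}=(-2u\bar v,\,|u|^2-|v|^2)/|\psi|^2$, and
\begin{equation}
\bar\partial\psi=U\psi^\perp,\qquad \psi^\perp=(-\bar v,\bar u),\qquad
U=\tfrac14H|\psi|^2 .
\label{dirac}
\end{equation}
Rotations of space act on $\psi$ by $SU(2)$ matrices, which commute with
$\perp$. A change of conformal coordinate leaves $\psi\sqrt{dz}$ and $U|dz|$
invariant. The energy is exactly quadratic in the real potential $U$:
\begin{equation}
{\cal H}=8\kappa\int U^2d^2z\equiv8\kappa\epsilon^2 .
\end{equation}

With $b=c/2=\rho t$, the spinor $(1,b/w)$ in a coordinate $w$ generates the
catenoid
\begin{equation}
{\bf X}_{\rm cat}(w)=\left(w+b^2/\bar w,\;2b\ln|w/\rho|\right).
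\label{cat}
\end{equation}
The image of $|w|=\rho$ is a circle of radius $\rho(1+t^2)=a$, and the part
$|w|\ge\rho$ satisfies Eq.~(\ref{rim}) there. This part is the zero-energy
membrane around an isolated inclusion.

\subsection{Closing the holes}

Now take any membrane. To each rim we attach the {\it other} part,
$0<|w|\le\rho_i$, of the corresponding catenoid. These pieces cost no energy.
They are only a device, and it does not matter if they cross the membrane.

By Eq.~(\ref{rim}) the resulting surface is of class $C^{1,1}$. The projection
of its far end onto the horizontal plane is quasiconformal, with dilatation
tending to one. The uniformization theorem therefore gives a global conformal
coordinate $z$ in which the catenoid ends are punctures $z_1,\dots,z_N$ and the
far end is $z=\infty$, with $|{\bf X}|=|z|^{1+o(1)}$ there \cite{AIM}. Since
$|\psi|^4d^2z$ is the area element, $\psi/z$ is in $L^4$ near infinity. The
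spinor is continuous and has locally $L^p$ derivatives for every finite $p$, so
Eq.~(\ref{dirac}) holds across the rims. It is single valued, because it is
single valued around each $z_j$.

Let $\Omega$ be the region of the $z$ plane occupied by the original membrane.
Then $U=0$ outside $\Omega$. On the $j$th attached piece, $z$ is a univalent
function of $w$. We put $\lambda_j=|dz/dw|$ at $w=0$, and we call the disk
$|z-z_j|<\lambda_j\rho_j/8$ the $j$th core. By Koebe's one-quarter theorem, the
concentric disk of twice this radius lies within the attached piece. Hence
\begin{equation}
|z_j-z_k|\ge(\lambda_j+\lambda_k)/C,\qquad
\Delta_{jk}\equiv\frac{|z_j-z_k|}{\sqrt{\lambda_j\lambda_k}}\ge\frac1C .
\label{koebe}
\end{equation}
Koebe's growth bound $|z-z_j|\le\lambda_j|w|(1-|w|/\rho_j)^{-2}$ shows that
$|w|>\rho_j/10$ outside the core. Thus the part of an attached piece outside
its core has bounded area and lies within a bounded distance of ${\bf p}_j$.

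By frame $i$ we mean a choice of axes and an affine change of $z$ such that
${\bf p}_i=0$, ${\bf m}_i$ is vertical, $z_i=0$, and $w=z+O(z^2)$. In this
frame $\lambda_i=1$, and $\psi=(1,b_i/w)\sqrt{w'}$ near the origin. The
functions $v^2=b_i^2w'/w^2$ and $v^3/u=b_i^3w'/w^3$ are derivatives and have no
residues. For $v^2$ this means that $v$ has no constant term:
\begin{equation}
u=1+u_1z+u_2z^2+\cdots,\qquad v=b_i/z+v_1z+v_2z^2+\cdots .
\label{laurent}
\end{equation}
For $v^3/u$ it gives the exact constraint
\begin{equation}
3v_1=b_i\,(u_2-u_1^2).
\label{constraint}
\end{equation}

In any frame we write $\psi=A_j/(z-z_j)+B_j+O(z-z_j)$ near $z_j$. Then
\begin{equation}
A_j=b_jB_j^\perp/|B_j|^2,\qquad |B_j|^2=1/\lambda_j ,
\label{AB}
\end{equation}
because these relations hold in frame $j$ and are preserved by a change of
frame.

\subsection{Integral equation}

In frame $i$ we separate the poles by writing $\psi=\psi^0+\chi$, with
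\begin{equation}
\psi^0=B+\sum_k\frac{A_k}{z-z_k},\qquad B=(1,0)+\sum_{j\ne i}\frac{A_j}{z_j}.
\label{psi0}
\end{equation}
The remainder $\chi=(\chi_u,\chi_v)$ is holomorphic in the attached pieces,
including the punctures, and $\chi(0)=0$. The Cauchy transform
$Tf(z)=\pi^{-1}\int f(y)(z-y)^{-1}d^2y$ inverts $\bar\partial$ and satisfies
\cite{AIM}
\begin{equation}
\|Tf\|_4+\|\nabla Tf\|_{4/3}\le C\|f\|_{4/3},
\label{T}
\end{equation}
where $\|\cdot\|_p$ is the $L^p$ norm. Equation (\ref{dirac}) implies
\begin{equation}
\chi/z=T(U\psi^\perp/z),
\label{inteq}
\end{equation}
since the difference of the two sides is entire and lies in $L^4$.

By Eq.~(\ref{AB}), $|A_k|=|b_k|\lambda_k^{1/2}$. Each pole term in
Eq.~(\ref{psi0}) therefore has an $L^4$ norm outside its core that is
independent of $\lambda_k$. Also $|A_j/z_j|=|b_j|/\Delta_{ij}$, so $B$ is
bounded. Thus $\psi^0/z$ is bounded in $L^4(\Omega)$, wherever the punctures
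may be. H\"older's inequality now gives
$\|\chi/z\|_4\le C\epsilon(1+\|\chi/z\|_4)$. For small $\epsilon$ we conclude
that
\begin{equation}
\|\chi/z\|_4\le C\epsilon .
\label{basic}
\end{equation}
This estimate requires only that the energy be small. The slopes may be
arbitrarily large.

\section{Lower Bound on the Energy}

Let $R\le R_{ij}\le\Gamma R$. Since $W=O(\kappa R^{-4})$, the lower bounds are
trivial unless $\epsilon\le CR^{-2}$, which we now assume. Let $\Omega'$ be the
plane with the cores removed. For any fixed $L$ and large $R$,
Eq.~(\ref{basic}) gives, in every frame,
\begin{equation}
\|\psi-B\|_{L^4(\Omega'\cap\{|z|<LR\})}\le C .
\label{flat}
\end{equation}

\subsection{Location of the punctures}

We first show that, in frame $i$, every $|z_j|$ with $j\ne i$ is of order $R$
and $\lambda_j\to1$ as $R\to\infty$.

Suppose that $|z_j|\le LR$ and that $\lambda_j$ and $1/\lambda_j$ are bounded.
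Parallel segments from core $i$ to core $j$ then fill a strip whose width is
bounded below. By Eq.~(\ref{flat}), the part of one of these segments that lies
in $\Omega'$ has an image of length at most $C|z_j|$. Crossing a core changes
${\bf X}$ by a bounded amount. Hence
\begin{equation}
R\le R_{ij}\le C|z_j| .
\label{strip}
\end{equation}
If $\Delta_{ij}$ stayed bounded along a sequence with $R\to\infty$,
Eq.~(\ref{koebe}) would make $\lambda_j$, $1/\lambda_j$, and $|z_j|$ bounded,
contradicting Eq.~(\ref{strip}). Thus all the $\Delta_{ij}$ diverge, and
$B\to(1,0)$.

Next, Eq.~(\ref{psi0}) and the mean value property on core $j$ give
\begin{equation}
B_j=B+\sum_{k\ne j}\frac{A_k}{z_j-z_k}+\chi(z_j),\qquad
|\chi(z_j)|\le C\lambda_j^{-1/2}\epsilon|z_j| .
\label{Bj}
\end{equation}
The $k$th term of the sum has modulus $|b_k|\lambda_j^{-1/2}/\Delta_{jk}$,
while $|B_j|=\lambda_j^{-1/2}$. It follows that $\lambda_j\to1$ whenever
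$|z_j|\le LR$. Equation (\ref{strip}) then shows that $|z_j|\ge R/C$ in all
cases.

It remains to exclude $|z_j|\gg R$, which would put the two inclusions on
different sheets. We use the monotonicity argument of Simon \cite{Simon}. Let
${\cal A}$ be the membrane area within a distance $\sigma$ of ${\bf p}_i=0$,
and put ${\bf Y}={\bf X}/\max(|{\bf X}|^2,\sigma^2)$. The surface divergence of
${\bf Y}$ is $2/\sigma^2$ inside this ball and $2({\bf Y}\cdot{\bf n})^2$
outside it. Its integral over the membrane is therefore $2Q$, where
\begin{equation}
Q={\cal A}/\sigma^2+\int_{|{\bf X}|>\sigma}({\bf Y}\cdot{\bf n})^2dA .
\end{equation}
The same integral equals $-\int H\,{\bf Y}\cdot{\bf n}\,dA$ plus boundary
terms, which are $2\pi$ from infinity and $O(1/\sigma)$ from the rims. The
Schwarz inequality gives $2Q\le2\pi+C/\sigma+4\epsilon\sqrt Q$. For $\sigma$ of
order $R$, therefore,
\begin{equation}
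{\cal A}\le(1+o(1))\,\pi\sigma^2 .
\label{area}
\end{equation}

Let $D_i$ be the disk $|z|<3\Gamma R$ of frame $i$. Any other core that meets
$D_i$ has $|z_j|\le6\Gamma R$, so it has bounded size and lies at a distance of
order $R$ from the origin. By Eq.~(\ref{flat}) and H\"older's inequality,
\begin{equation}
\int_{D_i\cap\Omega'}\left||\psi|^2-|B|^2\right|\frac{d^2z}{|z|}=O(R^{1/2}).
\end{equation}
Hence all but a fraction $o(1)$ of the radii of $D_i$, followed outward from
core $i$, miss the other cores and have images of length $(3\Gamma+o(1))R$. By
Eq.~(\ref{flat}) these images cover a membrane area $(9\Gamma^2-o(1))\pi R^2$.

If $D_i$ and $D_j$ were disjoint, the ball of radius $\sigma=(4\Gamma+o(1))R$
about ${\bf p}_i$ would contain an area $(18/16-o(1))\pi\sigma^2$, contrary to
Eq.~(\ref{area}). So the disks meet. Label them so that
$\lambda_j\le\lambda_i$. Then $|z_j|\le6\Gamma R$ in frame $i$, and hence
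$\lambda_j/\lambda_i\to1$. The separation is thus of order $R$ in both frames,
as claimed.

\subsection{Residues and distances}

Equations (\ref{Bj}) and (\ref{AB}) now give $B_j=(1,0)+O(1/R)$ and
$A_j=(0,b_j)+O(1/R)$. On $\Omega$ we therefore have
\begin{equation}
|u|\le C+|\chi|,\qquad |v|\le\frac CR+\sum_k\frac{C}{|z-z_k|}+|\chi| .
\label{uv}
\end{equation}
To sharpen these estimates, fix a large $L$ and split Eq.~(\ref{inteq}), for
$|z|<LR$, as
\begin{equation}
\chi=T\big(U\psi^\perp1_{|y|<2LR}\big)
+\int U(y)\psi^\perp(y)\,\mu(z,y)\,d^2y ,
\end{equation}
where $|\mu|\le C\min(|y|^{-1},R|y|^{-2})$. By Eqs.~(\ref{uv}) and
(\ref{basic}), the $L^4$ norm of $v$ on $\Omega\cap\{|y|<2LR\}$ and the $L^2$
norm of $v\mu$ on $\Omega$ are bounded. The same norms of $u$ are
$O(R^{1/2})$. Now $\chi_u$ is driven by $v$, and $\chi_v$ by $u$. Hence, on
every unit disk in $|z|<LR$,
\begin{equation}
\|\chi_u\|_4\le CR^{-2},\qquad \|\chi_v\|_4\le CR^{-3/2}.
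\label{local}
\end{equation}
The mean value property gives the same bounds for the components of
$\chi(z_j)$. Returning to Eq.~(\ref{Bj}), we find
$B_j=(1+O(R^{-2}),\,\nu_j)$ with $\nu_j=O(1/R)$. Consequently
\begin{equation}
\lambda_j=1+O(R^{-2}),\qquad
A_j=b_j\left(-\bar\nu_j+O(R^{-3}),\;1+O(R^{-2})\right).
\label{Aj}
\end{equation}

We can now locate ${\bf p}_j$. Integrate Eq.~(\ref{weier}) from the edge of
core $i$ to the edge of core $j$, along a path of length $O(R)$. We take the
path to be straight for a distance of order $R$ at each end, and elsewhere to
stay a distance of order $R$ from all punctures. After averaging over a band of
such paths of fixed width, Eq.~(\ref{local}) shows that $\chi$ contributes
$O(1/R)$ horizontally and $O(R^{-1/2})$ vertically. For $\psi^0$ we have
\begin{equation}
u^2\simeq1-\frac{2b_j\bar\nu_j}{z-z_j},\qquad
v^2\simeq\frac{b_i^2}{z^2}+\frac{b_j^2}{(z-z_j)^2}+\frac{2b_j\nu_j}{z-z_j},
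\label{squares}
\end{equation}
up to terms whose integrals are $O(1/R)$.

At the end of the path, ${\bf X}={\bf p}_j+{\bf X}_{\rm cat}(z-z_j)+O(1/R)$.
Indeed, apart from translations, frame $j$ can be chosen within $O(1/R)$ of
frame $i$, and in frame $j$ we have $w'=u^2=1+O(R^{-2})$ on the core. The same
holds at the start of the path. The double poles in Eq.~(\ref{squares})
reproduce the terms $b^2/\bar w$ of the two catenoids, and
$\int dz/(z-z_j)=-\ln R+O(1)$. Thus
\begin{equation}
{\bf p}_j=\left(z_j+4b_j\bar\nu_j\ln R+O(1/R),\;O(\ln R)\right),\qquad
R_{ij}=|z_j|+O(R^{-1}\ln^2R).
\label{pos}
\end{equation}

For $N=2$ we choose frame 1 so that $z_2=d>0$. Then
$\nu_2=(b_1+b_2)/d+O(R^{-3/2})$. In the vertical integral we may put
$uv\simeq b_1/z+b_2/(z-d)+b_2/d$, which gives the height
$h+c_2+O(R^{-1/2})$ for ${\bf p}_2$. Therefore
\begin{align}
R_{12}^2&=d^2+2c_2(c_1+c_2)\ln R+(h+c_2)^2+O(1)\nonumber\\
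&=d^2+h^2+4c_1c_2\ln R+O(1).
\label{dR}
\end{align}

\subsection{Sum rule for the mean curvature}

Expanding Eqs.~(\ref{psi0}) and (\ref{inteq}) about $z=0$ gives the
coefficients in Eq.~(\ref{laurent}):
\begin{equation}
(u_n,v_n)=-\sum_{j\ne i}\frac{A_j}{z_j^{n+1}}
-\frac1\pi\int\frac{U\psi^\perp}{z^{n+1}}\,d^2z .
\end{equation}
In particular $u_1=O(R^{-2})$. We insert these coefficients into the constraint
(\ref{constraint}) and use Eq.~(\ref{Aj}) to obtain
\begin{equation}
\int U\left(\frac{\bar u}{z^2}+\frac{b_i\bar v}{3z^3}\right)d^2z
=-\pi s_i+O(R^{-4}),\qquad s_i\equiv\sum_{j\ne i}\frac{b_j}{z_j^2}.
\end{equation}
We may replace $\psi$ by $(1,b_i/z)$ in this integral. The difference is
\begin{equation}
\delta\psi=\chi+\sum_{j\ne i}\frac{A_j\,z}{z_j(z-z_j)},
\label{dpsi}
\end{equation}
and it suffices to check that $\delta u/z^2$ and $\delta v/z^3$ are $O(R^{-2})$
in $L^2(\Omega)$. For $\chi$ this follows from Eq.~(\ref{basic}), because $1/z$
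is bounded in $L^4(\Omega)$. The $j$th pole contributes at most
$CR^{-2}|z|^{-1}(|z|^{-1}+|z-z_j|^{-1})$ to either quantity, which also has the
required norm. We arrive at the sum rule
\begin{equation}
\int Uk_i\,d^2z=-\pi s_i+O(R^{-4}),\qquad
k_i=\frac1{z^2}\left(1+\frac{b_i^2}{3|z|^2}\right).
\label{sum}
\end{equation}
It holds whether or not the membrane is in equilibrium. The length $\ell_i$
enters through the norm of the kernel:
\begin{equation}
\int_{|z|>\rho_i}|k_i|^2d^2z
=\frac{\pi}{\rho_i^2}\left(1+\frac{t_i^2}3+\frac{t_i^4}{27}\right)
=\frac{\pi}{\ell_i^2}.
\label{norm}
\end{equation}

To use Eq.~(\ref{norm}) we must show that little of $\Omega$ lies in
$|z|<\rho_i$. Write $z=re^{i\theta}$, and let $M(\theta)$ be the maximum of
$|\delta\psi|$ over $\rho_i/4\le r\le\rho_i$. By Eqs.~(\ref{T}), (\ref{inteq}),
and (\ref{dpsi}), both $\delta\psi$ and its gradient are $O(R^{-2})$ in $L^1$
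on this annulus. Hence $\int M\,d\theta=O(R^{-2})$.

Suppose that the ray of angle $\theta$ first meets the rim at $r<\rho_i$. There
$|v/u|=|b_i|/\rho_i$, so $|b_i|/r-M\le(1+M)|b_i|/\rho_i$. This gives
$\rho_i-r\le CM(\theta)$. Integrating over $\theta$, we find
\begin{equation}
\text{area of }\Omega\cap\{|z|<\rho_i\}=O(R^{-2}).
\label{sliver}
\end{equation}

\subsection{The energy}

Define $V_i=-2\ell_i^2\re(\bar s_ik_i)$ in frame $i$. We transform these
functions to a common frame in the same way as $U$, and put $V=\sum_iV_i$. With
$S=2\pi\sum_i\ell_i^2|s_i|^2$, the sum rule reads
$\int UV\,d^2z=S+O(R^{-6})$.

Let $\Omega^0$ be the plane without the $N$ disks $|z|<\rho_i$, each taken in
its own frame. Since $V=O(R^{-2})$ on $\Omega$, Eq.~(\ref{sliver}) gives
$\int_\Omega V^2\le\int_{\Omega^0}V^2+O(R^{-6})$. By Eq.~(\ref{norm}), the
diagonal terms of the last integral add up to at most $S$.

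The cross terms $\int_{\Omega^0}V_iV_j$ are $O(R^{-6})$. To see this, draw
disjoint disks of radius $R/C$ about the punctures. In the disk about $z_i$ the
constant part of $V_j$ drops out on angular integration. The remainder of
$V_j$ is $O(rR^{-5})$, while $V_i=O(R^{-2}r^{-2})$, so this disk contributes
$O(R^{-6})$. The same holds about $z_j$. Outside these two disks the integrand
is $O(R^{-4}r^{-4})$ with $r\ge R/C$, which again gives $O(R^{-6})$.

The inequality $U^2\ge2UV-V^2$ now gives $\epsilon^2\ge S-O(R^{-6})$, that is,
\begin{equation}
{\cal H}\ge16\pi\kappa\sum_i\ell_i^2|s_i|^2-C\kappa R^{-6}.
\label{lower}
\end{equation}
When $|s_i|^2$ is expanded, the leading term takes the form of Eq.~(\ref{W}),
with distances and angles measured in the $z$ plane. By the law of cosines it
is a smooth function of the distances. Equations (\ref{Aj}) and (\ref{pos})
show that it differs from $W$ by $O(\kappa R^{-6}\ln^2R)$. This proves (i). For
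$N=2$ the leading term is
$4\pi\kappa(\ell_1^2c_2^2+\ell_2^2c_1^2)/d^4+O(\kappa R^{-6})$. Eliminating $d$
by Eq.~(\ref{dR}) gives the lower bound in (iii).

\section{Upper Bound on the Energy}

\subsection{A minimal surface with $N$ necks}

We start from a minimal surface generated by a rational spinor, as in the
theory of minimal surfaces with catenoidal ends \cite{KUY}. Choose points $z_j$
with separations of order $R$, and put
\begin{equation}
\psi=(1,0)+\sum_j\frac{A_j}{z-z_j},\qquad
A_j=\frac{b_jB_j^\perp}{|B_j|^2},\qquad
B_j=(1,0)+\sum_{k\ne j}\frac{A_k}{z_j-z_k}.
\label{noid}
\end{equation}
For large $R$ the last two equations define a contraction. Its fixed point
$A_j=(0,b_j)+O(1/R)$ depends continuously on the $z_j$.

We now define frame $i$ by $z_i=0$ and $B_i=(1,0)$. In this frame $\psi$ has
the forms (\ref{laurent}) and (\ref{psi0}). Thus $u^2$ and $v^2$ have no
residue and $uv$ has a real one, so ${\bf X}$ is single valued. We define
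${\bf m}_i$ to be the vertical of frame $i$, and ${\bf p}_i$ by
${\bf X}-{\bf X}_{\rm cat}(z)\to{\bf p}_i$ as $z\to0$. Equations (\ref{Aj}),
(\ref{pos}), and (\ref{dR}) hold as before, with $\chi=0$. In the original
frame $\psi\to(1,0)$ at infinity, so the far end is a graph with slope tending
to zero.

This surface does not quite fit the rims. In frame $i$, for bounded $z$ and
with the index suppressed,
\begin{equation}
u=1+u_1z+O(R^{-4}),\qquad v=b/z-sz+v_2z^2+O(R^{-4}),
\end{equation}
where $u_1$ and $v_2$ are $O(R^{-3})$. The term $-sz$ displaces the catenoid by
$(2b\bar s\bar z,\,-\re(sz^2))$. The normal component of this displacement is
$-f_+(r)\re(se^{2i\theta})$, where we define
\begin{equation}
\Lambda=1+\frac{b^2}{r^2},\qquad f_+=\frac{r^2+3b^2}{\Lambda},\qquad
f_-=\frac{1+b^2/(3r^2)}{r^2\Lambda}.
\end{equation}
In the same way, $u_1$ and $v_2$ give normal displacements of order $R^{-3}$
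with angular harmonics 1 and 3.

\subsection{Fitting the rims}

A normal displacement $f(r)\cos2\theta$ of the catenoid produces, to first
order, the mean curvature $({\cal L}f)\cos2\theta$, where ${\cal L}$ is the
Jacobi operator
\begin{equation}
{\cal L}f=\frac1{\Lambda^2}\left[f''+\frac{f'}r-\frac{4f}{r^2}
+\frac{8b^2f}{(r^2+b^2)^2}\right].
\end{equation}
Substitution shows that ${\cal L}f_\pm=0$ and $r(f_+'f_--f_+f_-')=4$. Equation
(\ref{norm}) states that
$\int_\rho^\infty\Lambda^2f_-^2\,r\,dr=1/(2\ell^2)$. By variation of constants,
the function
\begin{equation}
G(r)=2\ell^2\left[f_+(r)\int_r^\infty\Lambda^2f_-^2\,r'dr'
+f_-(r)\int_\rho^r\Lambda^2f_+f_-\,r'dr'\right]
\end{equation}
therefore satisfies
\begin{equation}
{\cal L}G=-8\ell^2f_-,\qquad G(\rho)=f_+(\rho),\qquad G'(\rho)=f_+'(\rho).
\label{G}
\end{equation}
It is bounded for $r\ge\rho/2$, and its $n$th derivative is $O(r^{-n})$.

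Near each neck we displace the minimal surface along its normal by
$\eta(r)G(r)\re(se^{2i\theta})$. Here $\eta$ falls smoothly from one to zero
between $r=R/4$ and $r=R/3$. For $\rho/2\le r\le R/3$, the conformal factor of
the minimal surface is $\Lambda+O(R^{-2})$, and its squared curvature differs
from that of the catenoid by $O(R^{-2}r^{-2})$. These differences change $H$ by
$O(R^{-4}r^{-2})$, and so do the terms nonlinear in the displacement. Thus
\begin{equation}
H=-8\ell^2f_-(r)\re(se^{2i\theta})+O(R^{-4}r^{-2}),\qquad r<R/4 .
\label{Htrial}
\end{equation}
Where $\eta$ varies, $H=O(R^{-4})$ on an area $O(R^2)$. Beyond these regions
$H=0$.

Near $r=\rho$ the displaced surface is a normal graph over the catenoid, with
height
\begin{equation}
(G-f_+)\re(se^{2i\theta})+\omega .
\end{equation}
Here $\omega$ consists of harmonics 1 and 3 of size $O(R^{-3})$ and a remainder
$O(R^{-4})$, and the same bounds hold for their derivatives. We subtract
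$\omega$ times a fixed radial cutoff function that equals one near $r=\rho$,
and we discard the part $r<\rho$. By Eq.~(\ref{G}) the height and its gradient
now vanish on the rim, so Eq.~(\ref{rim}) holds exactly.

The subtraction changes the energy by $O(\kappa R^{-6})$, because harmonics 1
and 3 are orthogonal to the leading term of Eq.~(\ref{Htrial}). The $O(R^{-2})$
shift between the conformal and graph coordinates has an effect of the same
order. Integrating $H^2$, we find
\begin{align}
{\cal H}&=\frac\kappa2\sum_i64\pi\ell_i^4|s_i|^2
\int_{\rho_i}^\infty\Lambda^2f_-^2\,r\,dr+O(\kappa R^{-6})\nonumber\\
&=16\pi\kappa\sum_i\ell_i^2|s_i|^2+O(\kappa R^{-6}),
\end{align}
which matches Eq.~(\ref{lower}).

In the original frame, after a common translation, the horizontal positions of
the centers are $z_j+O(1)$. They depend continuously on the $z_j$. By Brouwer's
fixed point theorem, a bounded adjustment of the $z_j$ places them at the
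prescribed points. This proves (ii). For $N=2$ we instead adjust $|z_1-z_2|$
until $R_{12}=R$, and Eq.~(\ref{dR}) completes the proof of (iii).

\section{Inclusions with Non-Circular Cross-Sections}

The function $f_-$ also determines the anisotropic interaction. Consider a
planar rim of radius $a+\delta a\cos2\theta$ along which the contact angle is
$\alpha+\delta\alpha\cos2\theta$. We work to first order in $\delta a$ and
$\delta\alpha$, with $\alpha$ arbitrary.

The membrane around one such inclusion is a normal graph $f(r)\cos2\theta$ over
the catenoid. The displacement of the rim has the components
$-\delta a\sin\alpha$ along ${\bf n}$ and $\delta a\cos\alpha$ along ${\bf l}$.
The inclination of the catenoid decreases along ${\bf l}$ at the rate
$\sin\alpha/a$. The boundary conditions are therefore
\begin{equation}
f(\rho)=-\delta a\sin\alpha,\qquad
\frac{f'(\rho)}{1+t^2}=\delta\alpha+\frac{\delta a}{a}\sin\alpha\cos\alpha .
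\end{equation}
The linearized shape equation is ${\cal L}^2f=0$. Finite energy requires
${\cal L}f=2qf_-$ for some constant $q$, and $f\to-q/2$ at large $r$. We
multiply this equation by $\Lambda^2f_-r$ and integrate by parts, which gives
$q/\ell^2=-\rho\,(f'f_--ff_-')|_{r=\rho}$. Hence
\begin{equation}
q=\frac{\delta a\,\sin\alpha-a\cos^2(\alpha/2)\,(1+t^2/3)\,\delta\alpha}
{1+t^2/3+t^4/27}.
\label{q}
\end{equation}
Far from the inclusion, the height of the membrane is
$c\ln r-\frac12q\cos2\theta$ plus a constant.

The force on one of two distant inclusions is the flux of the stress through
any contour around it \cite{MDG}. On a contour of radius $R/2$ the slopes are
$O(1/R)$. To leading order the force is thus given by the small-slope theory
with the same far-field amplitudes $c_i$ and $q_i$. In terms of these
amplitudes, the result of that theory \cite{DF,Bitbol} is
\begin{equation}
{\cal F}=-\frac{4\pi\kappa}{R^2}\left[q_1q_2\cos2(\theta_1+\theta_2)
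+c_2q_1\cos2\theta_1+c_1q_2\cos2\theta_2\right],
\label{aniso}
\end{equation}
where $\theta_i$ is the angle between the direction $\theta=0$ of inclusion $i$
and the line of centers. The first term is the interaction found in
Ref.~\cite{PL}. Equation (\ref{q}) expresses its amplitude through the shape of
the inclusion at any mean contact angle.

\section{Discussion}

We have shown that the $1/R^4$ law for the elastic interaction holds in the
full bending theory at all contact angles $0<|\alpha_i|<\pi$, and we have found
its coefficient. For two identical inclusions,
\begin{equation}
{\cal F}=8\pi\kappa\,\frac{\sin^2\alpha\,\cos^4(\alpha/2)}{1+t^2/3+t^4/27}\,
\frac{a^4}{R^4}\left[1+\frac{8a^2\sin^2\alpha}{R^2}\ln\frac Ra\right]
+O(\kappa R^{-6}).
\end{equation}
The ratio of the leading term to the small-slope value
$8\pi\kappa\alpha^2a^4/R^4$ is $0.78$ at $30^\circ$, $0.34$ at $60^\circ$, and
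$27/(37\pi^2)\simeq0.074$ at $90^\circ$. At fixed $a$ the coefficient has a
maximum near $57^\circ$, and it vanishes as $(\pi-\alpha)^{10}$ when the
contact angle approaches $\pi$. Beyond the maximum, inclusions that bend the
membrane more strongly repel more weakly. The coefficient never changes sign,
so the attraction found numerically in Ref.~\cite{RD} cannot extend to large
separations.

The logarithms in Eq.~(\ref{pair}) have a geometric origin. Each inclusion sits
at the end of a neck of length about $|c_i|\ln R$, and each neck is tilted by
the field of the other. The distance between the inclusions therefore differs
from the distance $d$ that controls the energy. No such terms occur in the
power series of Refs.~\cite{YD,FG}, and at large $R$ they exceed the first
multipole correction in those series.

For identical inclusions, Eq.~(\ref{W}) is the small-slope energy multiplied by
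a single function of $\alpha$. The leading-order energy landscape studied in
Ref.~\cite{KNO} thus has the same form at every angle. Moreover, no four-body
term arises at order $1/R^4$, however large the angles. The four-body term of
Ref.~\cite{PL} is therefore a feature of the height-displacement model and has
no counterpart for rigid conical inclusions.

Our results concern the least energy of a tensionless membrane, at large $R$
and fixed angles. We have not determined the constant multiplying $R^{-6}$, or
the separation at which the asymptotic law sets in. We have also not calculated
the entropic term of Eq.~(\ref{old}) at finite angles, which would require the
fluctuations about the surfaces constructed in Sec.~V.

\end{document}
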